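\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Sc}{\mathbb{S}^{n-1}_c}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\tb}{\overline{\theta}}
\newcommand{\lz}{\langle z\rangle}
\newcommand{\ly}{\langle y\rangle}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ep}{\epsilon}

\title[Scattering on stratified media]{Scattering on stratified media:
a short proof that the scattering matrix is a Fourier integral operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Christiansen and Joshi on the
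Fourier integral operator structure of the scattering matrix of a
perturbed stratified medium. Approximate Jost solutions from the two
half-spaces are matched by inverting an elliptic system, and the error
is controlled by Green's formula and the ordinary limiting absorption
principle. The argument needs fewer hypotheses than the original one,
and it also recovers the asymptotics of the perturbation.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of a theorem of Christiansen and
Joshi \cite{CJ}, which describes the singularities of the scattering
matrix of a perturbed stratified medium. No refinement of the limiting
absorption principle is needed. As an application, we obtain their
inverse result as well.

Write $z=(x,y)\in\R^{n-1}\times\R$ and $\Delta=-\sum\partial_{z_j}^2$.
A stratified medium is described by a sound speed $c_0(y)$ which takes
constant values $c_\pm$ for large $\pm y$, with $c_+\le c_-$. We study
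$c^2\Delta$ at a fixed energy $\lambda^2>0$, where $c-c_0$ has an
expansion at infinity in homogeneous terms of degree at most $-2$.
Waves may reach infinity through the two half-spaces, or they may be
guided along the layer between them. The \emph{main part} $A(\lambda)$
of the scattering matrix relates waves of the first kind. It acts on
functions on
\[
\Sc=\Big\{(\ob,\omega_n)\in\Sp^{n-1}:\ \omega_n\ne0,\
\omega_n\ne\sqrt{1-c_+^2/c_-^2}\Big\}.
\]

The spectral theory of such media is developed in \cite{BM,DP,W}, and
rapidly decaying perturbations are treated in \cite{C}. On
asymptotically Euclidean spaces, Melrose and Zworski \cite{MZ} showed
that the scattering matrix quantizes the geodesic flow at time $\pi$,
and Joshi and S\'a Barreto \cite{JS} used its symbol to recover the
asymptotics of a potential. Vasy \cite{V1} showed that in three-body
problems the flow is broken. For stratified media, the two theorems
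below are Theorems 1.1 and 1.2 of \cite{CJ}. They are proved there under
one of two further hypotheses: either $c_+=c_-$ and both speeds are
smooth, or $c-c_0=O(|z|^{-4})$. We need neither.

The main result is

\begin{thm}\label{t:main}
Let $c$ and $c_0$ be as in Section \ref{s:hyp}, and let
$\lambda\in\R\setminus\{0\}$. Then $A(\lambda)$ is a sum of classical
Fourier integral operators of order zero on $\Sc$, associated with the
reflection $(\ob,\omega_n)\mapsto(-\ob,\omega_n)$ and the refractions
\begin{align*}
(\ob,\omega_n)&\mapsto
\Big(-c_-\ob/c_+,\,-\sqrt{1-c_-^2|\ob|^2/c_+^2}\Big),
&&\omega_n>\sqrt{1-c_+^2/c_-^2},\\
(\ob,\omega_n)&\mapsto
\Big(-c_+\ob/c_-,\,\sqrt{1-c_+^2|\ob|^2/c_-^2}\Big),
&&\omega_n<0.
\end{align*}
When $c_+=c_-$, it is a Fourier integral operator of order zero
associated with the time $\pi$ geodesic flow broken at the equator.
\end{thm}

Call the corresponding singularities of the kernel \emph{reflected} and
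\emph{transmitted}. The inverse result is

\begin{thm}\label{t:inv}
Suppose also that $n\ge3$ and that $c_0$ is known. At any one
$\lambda\neq0$, the transmitted singularities of $A(\lambda)$ if
$c_+=c_-$, and the reflected ones if $c_+<c_-$, determine the expansion
of $c-c_0$ at infinity.
\end{thm}

The proof of Theorem \ref{t:main} in \cite{CJ} has two long steps. The
first constructs a perturbed plane wave by integrating transport
equations forward along broken geodesics. These refocus, and a second
ansatz is required at the focal points. We integrate every transport
equation inward from infinity, for outgoing as well as incoming waves,
so that nothing focuses. This produces analogues of the Jost solutions
of one-dimensional scattering theory. Their Cauchy data on $y=0$ are
pseudodifferential operators in the momentum $\xi$ dual to $x$, and they
are matched by inverting one elliptic $2\times2$ system. The three maps
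in the theorem all express the conservation of $\xi$.

The second step in \cite{CJ} is a refined limiting absorption principle,
which shows that the error adds no singularities. It rests on many-body
resolvent estimates under one hypothesis, and on an iteration under the
other. We replace it by the single identity \eqref{e:key}, in which the
error is paired with the approximate solution itself. The remainder
estimate of \cite[Theorem 1.3]{CJ} is neither used nor reproved here.

The ingredients have precedents. Transport equations solved from
infinity are basic to the work of Isozaki and Kitada \cite{IK} and
Yafaev \cite{Y} on Schr\"odinger operators. Matching by an elliptic
system is familiar from the reflection of singularities \cite{T}. The
boundary pairing is used as in Melrose \cite{M}, and pairings with
approximate Poisson operators appear in Vasy \cite[Section 12]{V2}.
As in \cite{CJ}, we cross the layer by solving ordinary differential
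equations order by order. The reduction to planes in Section
\ref{s:inv} follows Weder and Yafaev \cite{WY}.

Sections \ref{s:hyp} and \ref{s:free} contain preliminaries. In Section
\ref{s:sm} we construct $A(\lambda)$ and check that it is the operator
of \cite{CJ}. Theorem \ref{t:main} is proved in Sections \ref{s:app} and
\ref{s:end}, and Theorem \ref{t:inv} in Section \ref{s:inv}.

\section{Hypotheses and notation}\label{s:hyp}

Let $n\ge2$, $d=n-1$, $r=|z|$ and $\theta=z/r=(\tb,\theta_n)$. The
speeds $c(z)$ and $c_0(y)$ are bounded above and below by positive
constants. The function $c_0$ is piecewise smooth and equals $c_\pm$ for
$\pm y\ge y_M$. The difference $c-c_0$ is smooth off the union of
$\{y=0\}$ and a compact set, and for all $N$ and $\mu$,
\begin{equation}\label{e:hyp}
\partial_z^\mu\Big(c-c_0-\sum_{j=2}^N\gamma_j(\theta)r^{-j}\Big)
=O(r^{-N-1-|\mu|}),\qquad y\ne0,\quad r\to\infty.
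\end{equation}
Here $\gamma_j$ is smooth, with bounded derivatives, on each open
hemisphere. These are the general assumptions of \cite[Section 2]{CJ}.

Complex conjugation exchanges $\lambda$ and $-\lambda$, so we take
$\lambda>0$. Put $k_\pm=\lambda/c_\pm$, and let $k$ stand for $k_\pm$
where $\pm y>0$. Set
\begin{gather*}
H=-\partial_y^2-\lambda^2c_0^{-2},\qquad
V=\lambda^2(c^{-2}-c_0^{-2}),\\
L_0=\Delta_x+H,\qquad L=L_0-V=\Delta-\lambda^2c^{-2}.
\end{gather*}
We write $L^2_t=\lz^{-t}L^2(\R^n)$, with norm $\|\cdot\|_t$, and we fix
$s=3/4$. Thus $V$ maps $L^2_{-s}$ to $L^2_s$. All pairings are bilinear.

We use stationary phase and the basic pseudodifferential calculus
\cite[Sections 7.7 and 18.1]{H}. The one result we quote from scattering
theory is the ordinary limiting absorption principle, which is also an
input to \cite{CJ}.

\begin{thm}[\cite{BM,DP}; see also \cite{W}]\label{t:lap}
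As $\ep\downarrow0$, the operators
$R_\ep=(\Delta-(\lambda-i\ep)^2c^{-2})^{-1}$ converge in norm to a
bounded operator $R:L^2_s\to L^2_{-s}$.
\end{thm}

We write $R_0$ for $R$ when $c=c_0$. Passing to the limit gives $LRf=f$
and $R=R_0+RVR_0$.

\section{The unperturbed operator}\label{s:free}

The operator $H$ on $L^2(\R)$ has at most finitely many eigenvalues
$-\kappa_j^2$. They are simple, $\kappa_j>k_+$, and the real orthonormal
eigenfunctions $f_j$ decay exponentially.

For $\xi\in\R^d$ let $\tau_\pm=(k_\pm^2-|\xi|^2)^{1/2}$, taken
nonnegative or negative imaginary. Let $\phi_\pm(y,\xi)$ be the solution
of
\begin{equation}\label{e:ode}
(H+|\xi|^2)\phi=0
\end{equation}
which equals $e^{-i\tau_\pm|y|}$ for $\pm y\ge y_M$, and let $W(\xi)$ be
the Wronskian of $\phi_+$ and $\phi_-$.

\begin{lemma}\label{l:w}
If $|\xi|\ne k_+$ and $W(\xi)=0$, then $|\xi|=\kappa_j$ for some $j$.
\end{lemma}

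\begin{proof}
The flux $\operatorname{Im}(\overline\phi\phi')$ of a solution of
\eqref{e:ode} is constant. If $|\xi|<k_+$, it is negative for $\phi_+$
and nonnegative for $\phi_-$, so these are independent. If $|\xi|>k_+$
and they are dependent, then $\phi_+$ is an eigenfunction.
\end{proof}

For a function $\alpha(\xi)$, define functions on the hemisphere
$\pm\theta_n>0$ by
\begin{equation}\label{e:I}
\begin{split}
I^\inc_\pm\alpha(\theta)&=(2\pi k_\pm)^{d/2}e^{-i\pi d/4}\,
|\theta_n|\,\alpha(k_\pm\tb),\\
I^\out_\pm\alpha(\theta)&=(2\pi k_\pm)^{d/2}e^{i\pi d/4}\,
|\theta_n|\,\alpha(-k_\pm\tb).
\end{split}
\end{equation}
When one half-space is fixed we drop the subscript $\pm$.

\begin{lemma}\label{l:sp}
Fix a half-space. Let $\alpha\in C_c^\infty(\{|\xi|\ne k\})$, and let
$b(z,\xi)-1$ and all its $\xi$-derivatives be $O(\lz^{-1})$. Then,
uniformly in the half-space,
\[
\int e^{ix\cdot\xi-i\tau|y|}\,b\,\alpha\,d\xi
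=r^{-d/2}e^{-ikr}I^\out\alpha+O(r^{-d/2-1}).
\]
If $\alpha$ is supported in $|\xi|<k$, the same holds with $-i\tau$,
$e^{-ikr}$, $I^\out$ replaced by $i\tau$, $e^{ikr}$, $I^\inc$. The
remainders are square integrable at infinity.
\end{lemma}

\begin{proof}
The region $|\xi|>k$ contributes a function which decays exponentially
in $y$ and, by integration by parts, rapidly in $x$. In $|\xi|<k$ the
phase $\tb\cdot\xi\mp\tau|\theta_n|$ is critical only at
$\xi=\mp k\tb$. Its Hessian there is definite, of sign $\pm$, with
determinant of modulus $k^{-d}\theta_n^{-2}$. Apply stationary phase.
\end{proof}

\section{Outgoing solutions and the scattering matrix}\label{s:sm}

\subsection{Coefficients at infinity}
Let
\[
\D=\{u\in L^2_{-s}:Lu\in L^2_s\},\qquad
[u,v]=\int(v\,Lu-u\,Lv)\,dz\quad(u,v\in\D).
\]
Neither changes if $L$ is replaced by $L_0$. By interior elliptic
estimates, $u\in\D$ implies $u\in H^2_{\rm loc}$ and
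$\nabla u\in L^2_{-s}$. Fix $\eta\in C^\infty(\R)$ which is $0$ near $0$
and $1$ near $+\infty$. For $h\in C_c^\infty(\Sc)$, the spherical waves
\[
v^\inc_h=\eta(r)r^{-d/2}e^{ikr}h(\theta),\qquad
v^\out_h=\eta(r)r^{-d/2}e^{-ikr}h(\theta)
\]
satisfy $Lv=O(r^{-d/2-2})$, and so belong to $\D$.

\begin{lemma}\label{l:coef}
For $u\in\D$ there are distributions $u^\inc$, $u^\out$ on $\Sc$ such
that, for $h\in C_c^\infty(\Sc)$ supported in one hemisphere,
\begin{equation}\label{e:m}
m(r):=r^{d/2}\int u(r\theta)h(\theta)\,d\theta
=e^{ikr}\langle u^\inc,h\rangle+e^{-ikr}\langle u^\out,h\rangle+o(1)
\end{equation}
as $r\to\infty$. This may be differentiated once. Moreover,
\begin{equation}\label{e:green}
\begin{gathered}
{[u,v^\inc_h]}=2i\langle u^\out,kh\rangle,\qquad
[u,v^\out_h]=-2i\langle u^\inc,kh\rangle,\\
{[u,v]}=0\quad\text{for }v\in\D\cap L^2.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
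Far out in the cone over $\operatorname{supp}h$ we have
$(\Delta-k^2)u=L_0u\in L^2_s$. Use polar coordinates and move the
spherical Laplacian onto $h$. For large $r$ this gives
\[
m''+k^2m\in r^{-s}L^2(dr)+r^{s-2}L^2(dr)\subset L^1(dr),
\]
and variation of constants yields \eqref{e:m}. By Green's formula,
\[
[u,v]=\lim_{r\to\infty}\int_{|z|=r}(u\,\partial_rv-v\,\partial_ru).
\]
Inserting \eqref{e:m} gives the first two identities, which also show
that the coefficients are distributions. If $v\in\D\cap L^2$, then
$v\in H^2$, so the surface integral lies in $r^sL^1(dr)$. As $s<1$, its
limit is zero.
\end{proof}

Guided waves are handled in the same way. For $u\in\D$, the function
$u_j(x)=\int uf_j\,dy$ lies in $L^2_{-s}(\R^d)$, and
$(\Delta_x-\kappa_j^2)u_j\in L^2_s(\R^d)$. The proof above, carried out
in $\R^d$, defines distributions $u_j^\inc$, $u_j^\out$ on $\Sp^{d-1}$.
It also shows that, for $h\in C^\infty(\Sp^{d-1})$,
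\begin{equation}\label{e:guided}
\begin{gathered}
{[u,v^\out_{j,h}]}=-2i\kappa_j\langle u_j^\inc,h\rangle,\qquad
\text{where}\\
v^\out_{j,h}=\eta(|x|)|x|^{-(d-1)/2}e^{-i\kappa_j|x|}h(x/|x|)f_j(y)\in\D.
\end{gathered}
\end{equation}
The guided coefficients of a spherical wave vanish, and so do all the
coefficients of an element of $\D\cap L^2$.

\begin{defin}
A function $u\in\D$ is \emph{outgoing} if $u^\inc=0$ and $u_j^\inc=0$
for all $j$.
\end{defin}

\subsection{Outgoing solutions exist and are unique}

\begin{prop}\label{p:out}
If $f\in L^2_s$, then $Rf$ is the unique outgoing solution of $Lu=f$.
\end{prop}

\begin{proof}
Let $v$ be $v^\out_h$ or $v^\out_{j,h}$. Define $v_\ep$ and $L_\ep$ by
replacing $\lambda$ with $\lambda-i\ep$ in $v$ and $L$. This is possible
because a simple eigenvalue and its eigenfunction depend analytically on
$\lambda$. Since $k_\pm$ and $\kappa_j$ have positive
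$\lambda$-derivatives (indeed
$\kappa_j\kappa_j'=\lambda\int c_0^{-2}f_j^2$), $v_\ep$ decays
exponentially. Hence $\int v_\ep f=\int R_\ep f\cdot L_\ep v_\ep$. By
dominated convergence, $v_\ep\to v$ in $L^2_{-s}$ and
$L_\ep v_\ep\to Lv$ in $L^2_s$. Thus $[Rf,v]=0$, and $Rf$ is outgoing by
\eqref{e:green} and \eqref{e:guided}.

For uniqueness, suppose first that $u$ is outgoing and $L_0u=0$. Let
$\beta\in C_c^\infty(\R)$, and let $\alpha\in C_c^\infty(\R^d)$ vanish
near the spheres of radii $k_\pm$ and $\kappa_j$. By Lemma \ref{l:w},
for $\xi$ near $\operatorname{supp}\alpha$ we can solve
$(H+|\xi|^2)q=\beta$, smoothly in $\xi$, with $q$ a multiple of
$\phi_\pm$ for large $\pm y$. By Lemma \ref{l:sp},
$v=\int e^{ix\cdot\xi}q\alpha\,d\xi$ equals some $v^\out_h$ modulo
$\D\cap L^2$. So $\int u\,L_0v=-[u,v]=0$, where
$L_0v=\beta(y)\int e^{ix\cdot\xi}\alpha\,d\xi$. The Fourier transform of
$u$ in $x$ is therefore supported on these finitely many spheres.

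Consider the component of $u$ along a spherical harmonic $Y(x/|x|)$. An
element of $H^{-s}(\R)$ with finite support is a sum of point masses.
Hence this component is a sum, over the radii $\kappa$, of terms
\[
Y(x/|x|)\,J(\kappa|x|)\,e_\kappa(y),\qquad
J(t)=t^{-(d-1)/2}\big(\cos(t-t_0)+o(1)\big),
\]
where $J$ is a multiple of $t^{1-d/2}$ times a Bessel function. A cutoff
in $|\xi|$ isolates each term, so each lies in $L^2_{-s}$ and is
annihilated by $L_0$. It follows that $(H+\kappa^2)e_\kappa=0$ and
$\int_{-t}^t|e_\kappa|^2=O(t^{2s-1})=o(t)$. The equation has constant
coefficients for $\pm y\ge y_M$, so $e_\kappa$ decays exponentially.
Thus $e_\kappa=0$ unless $\kappa=\kappa_j$, in which case $e_\kappa$ is
a multiple of $f_j$. This multiple is zero because $u_j^\inc=0$. So
$u=0$.

Finally, let $u$ be outgoing with $Lu=0$. Then $u-R_0Vu$ is outgoing and
is annihilated by $L_0$, so $u=R_0Vu$. The resolvent identity gives
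$RVu=u+RVu$, and $u=0$.
\end{proof}

\subsection{The main part of the scattering matrix}

\begin{defin}
For $g\in C_c^\infty(\Sc)$, let $Pg=v_g^\inc-RLv_g^\inc$. This is the
unique solution of $Lu=0$ for which $u-v_g^\inc$ is outgoing. We call
$P$ the \emph{Poisson operator}, and we set $A(\lambda)g=(Pg)^\out$.
\end{defin}

Let us check that this is the operator $A_{00}(\lambda)$ of
\cite[Definitions 4.1 and 4.3]{CJ}. There one takes a solution of $Lu=0$
of the form $u=v_g^\inc+u_0+\sum_jv^\out_{j,h_j}$, where for all $\ep>0$
\[
(\partial_r+i\lambda/c)u_0\in\lz^\ep L^2,\qquad
u_0\in\ly^{1/2+\ep}\lz^\ep L^2.
\]
(We have absorbed their term $\tilde u$ into $u_0$.) Then $A_{00}g$ is
the coefficient of $r^{-d/2}e^{-ikr}$ in an expansion of $u$, modulo
$\lz^\ep L^2$, in cones over compact subsets of $\Sc$.

Now a nontrivial combination of $e^{ikr}$ and $e^{-ikr}$, plus $o(1)$,
is not in $r^\ep L^2(dr)$ when $\ep<1/2$. For $u-v_g^\inc$, the first
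condition on $u_0$ gives $m'+ikm\in r^\ep L^2$ in \eqref{e:m}, so
$u^\inc=g$. The second gives
$\int u_0f_j\,dy\in\langle x\rangle^\ep L^2$, so $u_j^\inc=0$. Hence
$u=Pg$. Comparing the expansion of $u$ with \eqref{e:m} in the same way
gives $A_{00}g=u^\out=A(\lambda)g$.

\section{An approximate Poisson operator}\label{s:app}

In this section we prove

\begin{prop}\label{p:app}
There are linear maps $\tilde P:C_c^\infty(\Sc)\to\D$ and
$\tilde A:C_c^\infty(\Sc)\to C_c^\infty(\Sc)$, with $\tilde A$ a sum of
Fourier integral operators as in Theorem \ref{t:main}, such that
\begin{equation}\label{e:a}
\tilde Pg-v_g^\inc-v^\out_{\tilde Ag}\in L^2.
\end{equation}
Moreover, for all positive integers $N$ and $t$, and all $g$ supported
in a fixed compact subset of $\Sc$,
\begin{equation}\label{e:b}
\|\tilde Pg\|_{-N-n}+\|L\tilde Pg\|_t\le C_{N,t}\|g\|_{H^{-N}}.
\end{equation}
\end{prop}

These assertions are unaffected by changing $c$ on a compact set. So we
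cut off $c-c_0$ on a large ball, and assume that it is small and is
smooth on each closed half-space.

\subsection{Jost solutions in a half-space}
We work in $y\ge0$; the other half-space is treated by reflecting $y$.
Let $S^m$ denote the classical symbols of order $m$ in $z$ on this closed
half-space. Let $\mathcal Y$ be the space of functions $f$ on
$[0,\infty)$ with $\ly^Nf\in L^\infty$ for all $N$, and let $\Sigma^m$
denote the classical symbols of order $m$ in $x$ with values in
$\mathcal Y$. All symbols depend smoothly on $\xi$, and their
$\xi$-derivatives obey the same estimates, locally uniformly in $\xi$.

By Taylor's formula at $y=0$, an element of $S^m$ has an expansion in
terms homogeneous in $x$, with coefficients and remainders growing
polynomially in $y$. So it lies in $\Sigma^m$ once it is cut off to
bounded $y$. Applying the same expansion to $c-c_0\in S^{-2}$, and
expanding $V$ in powers of $c-c_0$, we see that
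$V\Sigma^m\subset\Sigma^{m-2}$. Thus
\[
L_\xi:=e^{-ix\cdot\xi}Le^{ix\cdot\xi}=H+|\xi|^2-K,\qquad
K=2i\xi\cdot\nabla_x-\Delta_x+V:\Sigma^m\to\Sigma^{m-1}.
\]

\begin{lemma}\label{l:jost}
Let $\sigma=\tau$ and $|\xi|<k$ (the incoming case), or $\sigma=-\tau$
and $|\xi|\ne k$ (the outgoing case). Let $\phi$ be the solution of
\eqref{e:ode} equal to $e^{i\sigma y}$ for $y\ge y_M$. There is an
amplitude
\[
a=e^{i\sigma y}b+w,\qquad b\in1+S^{-1},\qquad
w,\ \partial_yw,\ \partial_y^2w\in\Sigma^0,
\]
such that $L_\xi a\in\Sigma^{-\infty}$. The principal part of
$(a,\partial_ya)|_{y=0}$, as a symbol in $x$, is
$(\phi,\partial_y\phi)|_{y=0}$.
\end{lemma}

\begin{proof}
We first choose $b$. If $\tau$ is imaginary, take $b=1$. If $\tau$ is
real, put $\zeta=(\xi,\sigma)$ and
$V^\flat=\lambda^2((c_++c-c_0)^{-2}-c_+^{-2})\in S^{-2}$. For $y>y_M$ we
have $V=V^\flat$ and
\[
L_\xi(e^{i\sigma y}b)
=e^{i\sigma y}\big((\Delta-V^\flat)b-2i\zeta\cdot\nabla b\big).
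\]
Let $b_0=1$ and
\begin{equation}\label{e:tr}
b_{j+1}(z)=\frac{i}{2\sigma}\int_0^\infty
\big((\Delta-V^\flat)b_j\big)(z+t\zeta/\sigma)\,dt.
\end{equation}
The last component of $\zeta/\sigma$ is $1$, so $|z+t\zeta/\sigma|$ is
comparable to $|z|+t$ when $y,t\ge0$. The integral therefore maps
$S^{-j-2}$ to $S^{-j-1}$, and $b_j\in S^{-j}$. Also
$2i\zeta\cdot\nabla b_{j+1}=(\Delta-V^\flat)b_j$. Take $b\sim\sum b_j$.

In both cases $e=L_\xi(e^{i\sigma y}b)$ belongs to $\Sigma^0$. Its
principal part is $e_0=(H+|\xi|^2)e^{i\sigma y}$, which vanishes for
$y\ge y_M$.

Next, $H+|\xi|^2$ has a right inverse $G$ on $\mathcal Y$. For
$y\ge y_M$ put
\[
Gf(y)=-\int_y^\infty\frac{\sin\tau(y'-y)}{\tau}f(y')\,dy'
\quad\text{or}\quad
Gf(y)=\int_{y_M}^\infty\frac{e^{-|\tau||y-y'|}}{2|\tau|}f(y')\,dy',
\]
according as $\tau$ is real or imaginary. Continue $Gf$ to $[0,y_M]$ as
a solution of $(H+|\xi|^2)Gf=f$. Then $G$, $\partial_yG$ and
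$\partial_y^2G$ are continuous on $\mathcal Y$ and smooth in $\xi$, so
they preserve $\Sigma^m$. Take
\begin{equation}\label{e:w}
w\sim-\sum_{j\ge0}G(KG)^je,
\end{equation}
summing asymptotically together with two $y$-derivatives. The series for
$L_\xi w$ telescopes to $-e$, so $L_\xi a\in\Sigma^{-\infty}$. For
bounded $y$ the principal part of $a$ is $e^{i\sigma y}-Ge_0$. This
solves \eqref{e:ode} and equals $e^{i\sigma y}$ for $y\ge y_M$, so it is
$\phi$.
\end{proof}

To such an amplitude we associate the operator
\[
U\alpha(z)=\int e^{ix\cdot\xi}a(z,\xi)\alpha(\xi)\,d\xi.
\]
Each $\xi$-derivative of the kernel costs at most a factor $\lz$. Hence,
for $\alpha$ with support in a fixed compact set,
\begin{equation}\label{e:U}
|U\alpha|\le C_N\lz^N\|\alpha\|_{H^{-N}},\qquad
|LU\alpha|\le C_{N,t}\lz^{-t}\|\alpha\|_{H^{-N}}.
\end{equation}
If $\alpha$ is smooth, integration by parts in $\xi$ shows that $w$
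contributes a rapidly decreasing function to $U\alpha$. The behaviour of
$U\alpha$ at infinity is then given by Lemma \ref{l:sp}.

The Fourier transform of the Cauchy data of $U\alpha$ on $y=0$ is
\[
\Gamma\alpha(\xi')=(2\pi)^{-d}\iint e^{ix\cdot(\xi-\xi')}
\binom{a}{\partial_ya}(x,0,\xi)\,\alpha(\xi)\,d\xi\,dx.
\]
So $\Gamma$ is a column of classical pseudodifferential operators of
order zero in $\xi$, with $-x$ as the dual variable. Its principal symbol
is the column of Cauchy data of $\phi$. By integration by parts in $x$,
its kernel away from the diagonal is smooth and, with all derivatives,
rapidly decreasing in $\xi'\in\R^d$.

\subsection{Matching the two half-spaces}

\begin{proof}[Proof of Proposition \ref{p:app}]
Suppose first that $g$ is supported in the upper hemisphere. Then
$g=I_+^\inc\alpha$ for a unique $\alpha\in C_c^\infty(\Xi)$, where
\[
\Xi=\{\xi:|\xi|<k_+,\ |\xi|\ne k_-\}.
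\]
Let $U^\inc$, $\Gamma^\inc$ be the incoming operators for $y\ge0$, and
let $U_\pm$, $\Gamma_\pm$ be the outgoing ones for $\pm y\ge0$. The
principal symbol of the $2\times2$ system $(\Gamma_+,-\Gamma_-)$ has
determinant $W(\xi)$ up to sign. By Lemma \ref{l:w} the system is
elliptic on $\Xi$. Hence there are properly supported classical
pseudodifferential operators $B_\pm$ of order zero on $\Xi$ for which
\begin{equation}\label{e:match}
E=\Gamma^\inc+\Gamma_+B_+-\Gamma_-B_-\quad\text{is smoothing on }\Xi.
\end{equation}

If $\alpha$ is supported in a fixed compact subset of $\Xi$, then so are
$B_\pm\alpha$. By \eqref{e:match} and the behaviour of the kernels away
from the diagonal, $E\alpha$ is Schwartz on $\R^d$, with every seminorm
bounded by $C_N\|\alpha\|_{H^{-N}}$. The same is true of
$(p_0,p_1)=\int e^{ix\cdot\xi}E\alpha\,d\xi$. Choose
$\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put
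\[
\tilde Pg=
\begin{cases}
U^\inc\alpha+U_+B_+\alpha-\chi(y)\big(p_0(x)+yp_1(x)\big),&y>0,\\
U_-B_-\alpha,&y<0.
\end{cases}
\]
The Cauchy data from the two sides agree, so $L\tilde Pg$ has no term
supported on $y=0$. Now \eqref{e:U} gives \eqref{e:b}, and Lemma
\ref{l:sp} gives \eqref{e:a} with
\begin{equation}\label{e:A}
\tilde A=(I^\out_+B_++I_-^\out B_-)(I_+^\inc)^{-1}.
\end{equation}
For $g$ supported in the lower hemisphere we exchange the two
half-spaces and take $\Xi=\{|\xi|<k_-\}$.

By \eqref{e:I}, each operator $I$ is a change of variables times a
smooth nonvanishing factor. So each term of $\tilde A$ is a classical
Fourier integral operator of order zero. It is associated with the map
$\omega\mapsto\theta$ given by
\[
k(\omega)\,\ob=\xi=-k(\theta)\,\tb.
\]
If $\theta$ and $\omega$ lie in the same hemisphere, this is the
reflection. If they lie in opposite hemispheres, then $|\xi|<k_-$, and
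it is one of the two refractions.
\end{proof}

\section{End of the proof of the structure theorem}\label{s:end}

Let $f\in\bigcap_tL^2_t$, and let $h\in C_c^\infty(\Sc)$ be supported in
a fixed compact set. Since $Rf$ is outgoing, \eqref{e:a} and
\eqref{e:green} give
\begin{equation}\label{e:key}
2i\langle(Rf)^\out,kh\rangle=[Rf,\tilde Ph]
=\int\big(f\,\tilde Ph-Rf\cdot L\tilde Ph\big)\,dz.
\end{equation}
By Theorem \ref{t:lap} and \eqref{e:b}, the right side is at most
$C_N\|f\|_{N+n}\|h\|_{H^{-N}}$ in modulus, for every $N$. In particular
$(Rf)^\out$ is smooth on $\Sc$.

Now take $f=L\tilde Pg$. By \eqref{e:a} and Proposition \ref{p:out},
$Pg=\tilde Pg-Rf$. Thus $A(\lambda)g=\tilde Ag-(Rf)^\out$, and a second
use of \eqref{e:b} yields
\[
|\langle(A(\lambda)-\tilde A)g,kh\rangle|
\le C_N\|g\|_{H^{-N}}\|h\|_{H^{-N}}
\]
for every $N$, when $g$ and $h$ are supported in a fixed compact set.
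So $A(\lambda)-\tilde A$ has a smooth kernel on $\Sc\times\Sc$. This
proves the first assertion of Theorem \ref{t:main}.

If $c_+=c_-$, both refractions are the antipodal map, whose cotangent
lift is the geodesic flow at time $\pi$. A geodesic starting off the
equator meets it exactly once before time $\pi$. Reflecting the geodesic
there composes the flow with the lift of $\theta_n\mapsto-\theta_n$,
which gives the lift of $(\ob,\omega_n)\mapsto(-\ob,\omega_n)$. These two
graphs make up the broken flow at time $\pi$, and the theorem is proved.
\qed

\section{The inverse problem}\label{s:inv}

\begin{proof}[Proof of Theorem \ref{t:inv}]
Take two speeds with the same $c_0$ and the same data, and let $\delta$
denote the difference of corresponding objects. Suppose that
$\delta\gamma_j=0$ for $j<m$, where $m\ge2$. In $\pm y\ge0$, the term of
degree $-m$ in $\delta V^\flat$ is
\[
F=-2\lambda^2c_\pm^{-3}\,\delta\gamma_m(\theta)\,r^{-m}.
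\]
By induction on $m$ it suffices to show that $F=0$.

We compute the principal symbol of $\delta B_\pm$. By \eqref{e:tr},
$\delta b$ has order $1-m$, and its principal part at $y=0$ is
\[
\beta(x,\xi)=\frac1{2i\sigma}\int_0^\infty F(x+t\xi/\sigma,\pm t)\,dt
\]
for the half-space $\pm y\ge0$. When $\sigma$ is imaginary we put
$\beta=0$. Modulo $\Sigma^{-m}$ we then have $\delta e=\beta e_0$ and, by
\eqref{e:w}, $\delta w=-\beta Ge_0$. So $\delta\Gamma$ has order $1-m$,
and its principal symbol is $\beta$ times that of $\Gamma$.

Consider incidence from above, and label $\phi$ and $\beta$ in the same
way as $\Gamma$. By \eqref{e:match}, the principal symbols
$\rho_\pm(\xi)$ of $B_\pm$ satisfy $\phi^\inc+\rho_+\phi_+=\rho_-\phi_-$.
They are the reflection and transmission coefficients of \eqref{e:ode}.
Subtract the two versions of \eqref{e:match} and use this relation to
eliminate $\phi^\inc$. By ellipticity, $\delta B_\pm$ has order $1-m$ and
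principal symbol $\rho_\pm(\beta^\inc-\beta_\pm)$. For $\delta B_+$, and
for $\delta B_-$ when $c_+=c_-$, these symbols are respectively
\[
\frac{\rho_+}{2i\tau_+}\int_\R F(x+t\xi/\tau_+,|t|)\,dt
\qquad\text{and}\qquad
\frac{\rho_-}{2i\tau_+}\int_\R F(x+t\xi/\tau_+,t)\,dt.
\]
By \eqref{e:A} and Section \ref{s:end}, the first vanishes if $c_+<c_-$,
and the second if $c_+=c_-$.

Constancy of the Wronskian and of the flux gives
\[
|\rho_-|=2\tau_+/|W|,\qquad
1-|\rho_+|^2=4\tau_+\operatorname{Re}\tau_-/|W|^2.
\]
Thus $\rho_-\neq0$. If $c_+<c_-$, then $|\rho_+|=1$ for
$k_-\le|\xi|<k_+$. Since $\rho_+$ is continuous on $|\xi|<k_+$ and real
analytic on $|\xi|<k_-$, it is nonzero on a dense set. The same reasoning
applies to reflection from below.

Let $\tilde F=F$ if $c_+=c_-$. Otherwise let $\tilde F$ be the even
extension in $y$ of $F$ from either half-space. As $\xi/\tau_\pm$ ranges
over $\R^d$, we have shown that $\tilde F$ has integral zero over every
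non-horizontal line which misses the origin. Since $n\ge3$, every
$z\ne0$ lies in a non-horizontal two-plane $\Pi$ which misses the origin.
Let $\nu$ be a horizontal direction in $\Pi$. On $\Pi$, the function
$\partial_\nu\tilde F$ is $O(\lz^{-3})$, hence integrable, and its
integrals over non-horizontal lines vanish. Its Fourier transform on
$\Pi$ therefore vanishes on a dense set, so $\partial_\nu\tilde F=0$
there. As $\tilde F$ decays, it vanishes on $\Pi$. Hence $F=0$.
\end{proof}

\end{document}
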